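# A Short Proof of the Parametric Rate for Ensemble Estimation of Generalized Mutual Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GENIE estimator of Moon, Sricharan and Hero is a weighted sum of kernel plug-in estimators of the mutual information between variables with discrete and continuous components. Their main theorem states that its mean squared error is $O(1/N)$ when the conditional densities have as many derivatives as there are continuous coordinates. We give a short proof. One linearization shows that each plug-in estimator is within $N^{-1/2}$ of a smoothed functional. That functional is a polynomial in the bandwidths up to the same error, and the weights cancel its nonconstant terms. One hypothesis needs repair: we show that the theorem is false under the boundary assumption as printed, and we use the weighted form that the original argument requires. For nonnegative kernels on cubes this form holds automatically.

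## I. Introduction

Mutual information (MI) quantifies the dependence between two random variables. In applications such as feature selection, the variables often have both discrete and continuous components. Kernel density estimators (KDEs) give simple plug-in estimators of MI in this setting, but their bias decays slowly in high dimension.

Moon, Sricharan and Hero [1] remove this bias by combining plug-in estimators with different bandwidths. Their main result [1, Theorem 8] is that the combination, called GENIE, has mean squared error (MSE) $O(1/N)$ without knowledge of the support boundary. This paper gives a short, self-contained proof.

### A. Related Work

Weighted ensembles were introduced for entropy in [3] and extended to divergences with unknown support in [2]. They are a form of Richardson extrapolation, or generalized jackknife [4]. The proof in [1], which is the only earlier one we know for GENIE, treats bias and variance separately. It uses an infinite Taylor series, expansions of all moments of the KDEs, the Efron–Stein inequality twice, and fractional moments of binomial counts. Noshad, Zeng and Hero [5] treat mixed variables in a unified way for a different, hash-based estimator, again through bias and variance.

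Our probabilistic tools are classical. Linearizing in a density estimate whose error is of order $N^{-1/4}$ is standard in semiparametric theory [6, Section 8]. The treatment of the linear term as a U-statistic, together with jackknifing over bandwidths, goes back at least to [7]; see also [8]. Centering at the smoothed density already appears in [2].

### B. Contributions

1. We prove the ensemble MSE theorem for the same estimator, bandwidths, weights and smoothness threshold as [1] (Theorem 5). None of the four devices listed above is needed. The counts cancel from the estimator, the kernel mass lost at the boundary cancels from the density ratio, and all nonlinear fluctuations are small enough to discard.
2. We show that the boundary assumption $\mathcal A.5$ of [1] is insufficient as printed (Proposition 2). We replace it by a weighted version, which we verify on cubes with one substitution (Proposition 1).

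The minimax bound, the central limit theorem and the modified estimator for less smooth densities in [1] are separate results and are not treated here.

## II. Mutual Information Functionals

We observe $N$ i.i.d. pairs $\big((a_i,X_i),(b_i,Y_i)\big)$. The *labels* $a_i,b_i$ take finitely many values, and $Z_i=(X_i,Y_i)\in\mathbb R^{d_X}\times\mathbb R^{d_Y}$. Put $d=d_X+d_Y\ge1$. Constant labels give the purely continuous case. If $d_X$ or $d_Y$ is zero, the corresponding kernel and density equal $1$.

Let $p_a,p_b,p_{ab}$ be the label probabilities and $N_a,N_b,N_{ab}$ the label counts. Pairs with $p_{ab}=0$ are ignored. Let $f_a(x)$, $f_b(y)$ and $f_{ab}(x,y)$ be the conditional densities given $a$, given $b$, and given both. For a function $g:(0,\infty)\to\mathbb R$, the generalized MI is

$$
I=\sum_{a,b}p_{ab}I_{ab},\qquad I_{ab}=\int f_{ab}\;\Gamma(p_af_a,\,p_bf_b,\,p_{ab}f_{ab}),\qquad \Gamma(t)=g\Big(\frac{t_1t_2}{t_3}\Big).
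$$

Shannon MI corresponds to $g=-\log$. Below, $c$ and $C$ denote positive constants that do not depend on $N$, the bandwidths or the sample.

## III. Mixed Random Variables

### A. The KDE Plug-in Estimator

Fix kernels $K^X,K^Y$, and write $K_h(u)=h^{-n}K(u/h)$ for a kernel on $\mathbb R^n$. Let

$$h_{ab}=\big(N_a^{-1/(2d)},\,N_b^{-1/(2d)}\big).$$

Given $l>0$, observation $i$ uses the bandwidths $(h_X,h_Y)=l\,h_{a_ib_i}$. Define $\kappa_{ij}\in\mathbb R^3$ by

$$
\kappa^1_{ij}=1_{\{a_j=a_i\}}K^X_{h_X}(X_j-X_i),\qquad
\kappa^2_{ij}=1_{\{b_j=b_i\}}K^Y_{h_Y}(Y_j-Y_i),\qquad
\kappa^3_{ij}=\kappa^1_{ij}\kappa^2_{ij}.
$$

The plug-in estimator is

$$
\hat G_l=\frac1N\sum_{i=1}^N\Gamma(\hat F_i),\qquad \hat F_i=\frac1N\sum_{j\ne i}\kappa_{ij}. \tag{1}
$$

This is exactly the estimator of [1, Section IV]. The factor $N_aN_b/(NN_{ab})$ used there cancels the normalizations of the three conditional KDEs.

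### B. Assumptions

Write $\|\phi\|_j=\max_{|q|\le j}\|D^q\phi\|_\infty$, with derivatives in the weak sense. For a compact set $S$, a kernel $K$, a point $x\in S$ and a multi-index $q$, define

$$
m_q(x,h)=\int K(u)\,u^q\,1_S(x+hu)\,du,\qquad \mu_q=m_q/m_0 .
$$

A *moment product* of degree $n$ is a possibly empty product $M=\mu_{q_1}\cdots\mu_{q_k}$ with $\sum_i|q_i|=n$.

**Definition 1 (Regular Support).** The pair $(S,K)$ is *regular* if the following hold for all small $h$.

(i) $m_0(x,h)\ge c$ on $S$.

(ii) For each moment product $M$ of degree $n<d$ there are linear functionals $\Lambda_i$, independent of $h$, with $|\Lambda_i\phi|\le C\|\phi\|_i$ and

$$
\Big|\int_S\phi(x)M(x,h)\,dx-\sum_{i<j}h^i\Lambda_i\phi\Big|\le Ch^j\|\phi\|_j
\qquad(\phi\in C_c^\infty,\ \ 1\le j\le d-n). \tag{2}
$$

We assume:

- $(\mathcal H.1)$ The kernels are bounded and symmetric, have bounded support, and integrate to one.
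- $(\mathcal H.2)$ The densities $f_a,f_b,f_{ab}$ have compact supports $S_a$, $T_b$, $S_a\times T_b$. There they are bounded away from zero and agree with functions of finite $\|\cdot\|_d$ norm.
- $(\mathcal H.3)$ The function $g$ has $\max(d,2)$ continuous derivatives. The summands in (1) are bounded by $CN^\beta$ for some $\beta\ge0$.
- $(\mathcal H.4)$ The pairs $(S_a,K^X)$ and $(T_b,K^Y)$ are regular.

Assumptions $\mathcal H.1$ and $\mathcal H.2$ correspond to $\mathcal A.0$–$\mathcal A.2$ of [1] with smoothness $s\ge d$. We read the Hölder class in the usual way and, as in [1, Appendix D], extend the densities smoothly past their supports.

Assumption $\mathcal H.3$ replaces the infinite differentiability and Lipschitz hypotheses of [1]. Since $|\hat F_i|\le C\sqrt N$, a Lipschitz bound in $(t_1t_2,t_3)$ over all values of the KDEs gives $\beta=1$. Some convention of this kind is unavoidable, because a leave-one-out KDE vanishes with positive probability. For Shannon or Rényi MI, one may clip the ratio to $[1/N,N]$ and set it to $1$ where it is undefined. The proof is unchanged, since it uses the formula for $\Gamma$ only on a fixed compact subset of $(0,\infty)^3$.

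Assumption $\mathcal H.4$ is the repaired boundary condition. The printed assumption $\mathcal A.5$ asks, for each marginal density $f$ with support $S$ and all positive integers $t,\ell$, that

$$
\int_S\Big(\int_{K(u)>0,\;x+hu\notin S}K^\ell(u)\,u^qD^qf(x)\,du\Big)^t dx
=\sum_{i=1}^{\lfloor s\rfloor-|q|}e_ih^i+o\big(h^{\lfloor s\rfloor-|q|}\big). \tag{3}
$$

The argument of [1, Appendix D] needs more. There the lost moments are multiplied together, integrated against weights built from $g$ and the joint density, and summed over an infinite series in the lost mass $1-m_0$. Definition 1 states this summed requirement directly: for $K\ge0$, condition (i) gives $m_0^{-k}=\sum_t\binom{t+k-1}{t}(1-m_0)^t$.

Every support for which [1] verifies $\mathcal A.5$ is a cube, and cubes are regular.

**Proposition 1.** *Let $S$ be a cube and let $K$ satisfy $\mathcal H.1$. Then (i) implies (ii). If $K$ is nonnegative and even in each coordinate, then (i) holds as well.*

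For general supports, a repair cannot be avoided.

**Proposition 2.** *There is an example with $s=d=7$ that satisfies $\mathcal H.1$–$\mathcal H.3$, condition (i), and (3), but in which the MSE of GENIE has exact order $N^{-\theta}$ for some $\theta<1$.*

Both propositions are proved in Appendix C. We do not claim that $\mathcal H.4$ is the weakest possible repair, or that it follows from the variant of $\mathcal A.5$ in [2].

### C. Convergence of the Plug-in Estimator

For $h=(h_X,h_Y)$, define the smoothed densities and the smoothed functional by

$$
F_{ab}(\cdot,h)=\Big(p_a\,K^X_{h_X}*f_a,\ \ p_b\,K^Y_{h_Y}*f_b,\ \ p_{ab}\,(K^X_{h_X}\otimes K^Y_{h_Y})*f_{ab}\Big),
$$

$$
J_{ab}(h)=\int f_{ab}(z)\,\Gamma\big(F_{ab}(z,h)\big)\,dz .
$$

On the support, each convolution equals the density times the retained kernel mass, up to $O(|h|)$. By (i), for small $h$ the values of $F_{ab}$ therefore lie in a fixed compact set $Q\subset(0,\infty)^3$.

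Let $\Delta=\sum_{a,b}|N_{ab}/N-p_{ab}|$ and $\mathcal E=\{\Delta\le N^{-1/4}\}$. For large $N$, all bandwidths have exact order $N^{-1/(2d)}$ on $\mathcal E$.

**Theorem 3 (Sampling Error).** *Assume $\mathcal H.1$–$\mathcal H.3$ and condition (i), and fix $l>0$. For large $N$, on $\mathcal E$,*

$$
\mathbb E\Big[\Big(\hat G_l-\sum_{a,b}p_{ab}J_{ab}(l\,h_{ab})\Big)^2\ \Big|\ \text{labels}\Big]\le C\big(N^{-1}+\Delta^2\big).
$$

**Theorem 4 (Smoothing Error).** *Under $\mathcal H.1$–$\mathcal H.4$, there is a polynomial $P_{ab}$ in $(h_X,h_Y)$, of degree less than $d$, such that $P_{ab}(0)=I_{ab}$ and $J_{ab}(h)=P_{ab}(h)+O(|h|^d)$ as $h\to0$.*

### D. Proof Sketches of Theorems 3 and 4

At these bandwidths, each KDE fluctuates by $N^{-1/4}$ in every $L^r$ norm. The remainder after linearizing $\Gamma$ is therefore already $O(N^{-1/2})$, and the linear term is bounded by counting pairs of indices. This gives Theorem 3, proved in Appendix A.

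For Theorem 4, the kernel mass retained by the joint KDE is the product of the masses retained by the marginal KDEs, so it cancels from the ratio. Every smoothed density can then be replaced by one that is uniformly within $O(|h|)$ of the true density, even at the boundary. A finite Taylor expansion completes the proof, given in Appendix B.

## IV. Ensemble Estimation of Generalized MI

Fix a finite set $\mathcal L$ of more than $d$ positive numbers, and let $\hat G_w=\sum_{l\in\mathcal L}w_l\hat G_l$. The weights of [1, Theorem 8] minimize $\|w\|_2$ subject to $\sum_l w_l=1$ and $\sum_l w_ll^i=0$ for $1\le i\le d$. These constraints form a solvable Vandermonde system that does not involve $N$. We need only

$$
\sum_l w_l=1,\qquad \|w\|_2\le C,\qquad \Big|\sum_l w_l\,l^i\Big|\le CN^{\frac{i}{2d}-\frac12}\quad(1\le i<d). \tag{4}
$$

The solution of the relaxed program in [1] also satisfies (4), because the exact weights are feasible for that program with an objective value independent of $N$.

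**Theorem 5 (Ensemble MSE).** *Under $\mathcal H.1$–$\mathcal H.4$ and (4),*

$$\mathbb E\big[(\hat G_w-I)^2\big]=O(1/N).$$

*Proof.* On $\mathcal E$, the part of $P_{ab}(l\,h_{ab})$ that is homogeneous of degree $i$ equals $l^i$ times an $O(N^{-i/(2d)})$ quantity independent of $l$. Theorem 4 and (4) therefore give

$$\sum_l w_lJ_{ab}(l\,h_{ab})=I_{ab}+O(N^{-1/2}).$$

By Theorem 3,

$$\mathbb E\big[(\hat G_w-I)^2\,1_{\mathcal E}\big]\le C\big(N^{-1}+\mathbb E\Delta^2\big)=O(1/N).$$

Off $\mathcal E$ we use $|\hat G_w|\le CN^\beta$, together with $\Pr(\mathcal E^c)\le Ce^{-c\sqrt N}$, which follows from Hoeffding's inequality. ∎

## V. Conclusion

The parametric rate of GENIE follows from one linearization and one deterministic expansion. The probabilistic step needs only that the kernel retain a positive mass inside the support. All finer boundary effects lie in the function $J_{ab}$, and controlling them requires a weighted boundary condition in place of the unweighted one.

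## Appendix A. Proof of Theorem 3 (Sampling Error)

Condition on the labels throughout. The bandwidths are then fixed, and the $Z_i$ are independent with bounded densities on compact sets. Let $\mathbb E_j$ denote integration over $Z_j$ alone. For $i\ne j$,

$$
|\kappa_{ij}|\le C\sqrt N,\qquad \mathbb E_i|\kappa_{ij}|+\mathbb E_j|\kappa_{ij}|\le C. \tag{5}
$$

Put

$$F_i=F_{a_ib_i}(Z_i,\,l\,h_{a_ib_i}),\qquad \eta_{ij}=\kappa_{ij}-\mathbb E_j\kappa_{ij},\qquad \xi_i=\frac1N\sum_{j\ne i}\eta_{ij}.$$

The bounded vector $\mathbb E_j\kappa_{ij}$ depends on $j$ only through $(a_j,b_j)$. Averaging it over these labels with the probabilities $p_{ab}$ gives $F_i$. Hence

$$\hat F_i=F_i+\xi_i+O(\varepsilon),\qquad \varepsilon=\Delta+N^{-1/2}.$$

Define $R_i$ by

$$
\Gamma(\hat F_i)=\Gamma(F_i)+\nabla\Gamma(F_i)\cdot\xi_i+R_i .
$$

We bound the average over $i$ of each of the three terms.

*The leading term.* The variables $\Gamma(F_i)$ are independent and bounded. Their average has variance $O(1/N)$ and mean

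$$\sum_{a,b}\frac{N_{ab}}N J_{ab}(l\,h_{ab})=\sum_{a,b}p_{ab}J_{ab}(l\,h_{ab})+O(\Delta).$$

*The linear term.* Its average is $N^{-2}\sum_{i\ne j}H_{ij}$, where $H_{ij}=\nabla\Gamma(F_i)\cdot\eta_{ij}$ depends only on $(Z_i,Z_j)$. We have $\mathbb E_jH_{ij}=0$, and (5) gives $|H_{ij}|\le C\sqrt N$ and $\mathbb E_i|H_{ij}|\le C$. Expand the square of the sum into terms $\mathbb E[H_{ij}H_{i'j'}]$.

- The $O(N^2)$ terms with $\{i,j\}=\{i',j'\}$ are each $O(N)$.
- The $O(N^3)$ terms with $j=j'$ and $i\ne i'$ equal $\mathbb E[(\mathbb E_iH_{ij})(\mathbb E_{i'}H_{i'j})]=O(1)$.
- In every other term, $j$ or $j'$ occurs only once among the four indices, so the term vanishes.

The second moment of the average is therefore $O(N^{-4}N^3)=O(1/N)$.

*The remainder.* Rosenthal's inequality [9] states that, for independent centered real variables $V_j$ and $r\ge2$,

$$\mathbb E\Big|\sum V_j\Big|^r\le C_r\Big[\Big(\sum\mathbb EV_j^2\Big)^{r/2}+\sum\mathbb E|V_j|^r\Big].$$

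By (5), $\mathbb E_j|\eta_{ij}|^r\le CN^{(r-1)/2}$. Applying the inequality coordinatewise, given $Z_i$, yields

$$
\mathbb E|\xi_i|^r\le CN^{-r}\big(N^{3r/4}+N^{(r+1)/2}\big)\le CN^{-r/4}. \tag{6}
$$

Choose $\rho>0$ so that the closed $2\rho$-neighborhood of $Q$ lies in $(0,\infty)^3$. If $|\xi_i|\le\rho$ and $N$ is large, Taylor's formula gives $|R_i|\le C(|\xi_i|^2+\varepsilon)$. If $|\xi_i|>\rho$, then $\mathcal H.3$ gives $|R_i|\le C(N^\beta+|\xi_i|)$. In both cases,

$$|R_i|\le C\big(\varepsilon+|\xi_i|^2+N^\beta|\xi_i|^{4\beta+2}\big).$$

By (6), each $R_i$, and hence their average, has $L^2$ norm $O(\varepsilon)$. ∎

## Appendix B. Proof of Theorem 4 (Smoothing Error)

Let $\bar f_a,\bar f_b,\bar f_{ab}$ be the three convolutions in $F_{ab}$, each divided by its retained kernel mass. The joint mass is the product of the two marginal masses, so

$$
J_{ab}(h)=\int f_{ab}\;\Gamma\big(p_a\bar f_a,\ p_b\bar f_b,\ p_{ab}\bar f_{ab}\big).
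$$

Write $\mu_q$ and $\mu'_{q'}$ for the normalized moments of $S_a$ and $T_b$. They are bounded, by (i). Taylor's formula gives, uniformly on the support,

$$
\bar f_{ab}=f_{ab}+\sum_{0<|q|+|q'|<d}h_X^{|q|}h_Y^{|q'|}\,\mu_q\,\mu'_{q'}\,\frac{D_x^qD_y^{q'}f_{ab}}{q!\,q'!}+O(|h|^d),
$$

and likewise for $\bar f_a$ and $\bar f_b$. In particular, $J_{ab}(h)\to I_{ab}$ as $h\to0$.

Insert these expansions into the Taylor polynomial of $\Gamma$ of degree $d-1$ at the true densities. Up to $O(|h|^d)$, this writes $J_{ab}(h)$ as a finite sum of terms

$$
h_X^{n}h_Y^{n'}\int_{S_a\times T_b}\phi(x,y)\,M(x,h_X)\,M'(y,h_Y)\,dx\,dy, \tag{7}
$$

where $M,M'$ are moment products of degrees $n,n'$ and $n+n'<d$. The weight $\phi$ does not depend on $h$, and it involves derivatives of $\Gamma$ and of the densities of order at most $n+n'$. After cutting it off outside a neighborhood of the support, we thus have $\|\phi\|_j<\infty$ for $j=d-n-n'$.

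It remains to show that the integral in (7) is a polynomial plus $O(|h|^j)$. Suppose first that $\phi\in C_c^\infty$. By (2), its integral over $x$ against $M$ is

$$\sum_{i<j}h_X^i\psi_i(y)+O(h_X^j),\qquad \psi_i(y)=\Lambda_i\phi(\cdot,y).$$

The bounded functional $\Lambda_i$ commutes with differentiation in $y$, so $\|\psi_i\|_{j-i}\le C\|\phi\|_j$. Applying (2) on $T_b$ to each $\psi_i$, with order $j-i$, gives the required expansion. Its coefficients and its error constant are at most $C\|\phi\|_j$. For general $\phi$, mollify and pass to a subsequence along which the coefficients converge. ∎

## Appendix C. The Boundary Condition

This appendix is not used in the proof of Theorem 5.

### A. Proof of Proposition 1

After rescaling, $S=[0,1]^n$ and $K$ is supported in $[-1,1]^n$. Let $h<1/2$. Cut each coordinate interval into three pieces, parametrized by $\tau\in[0,1]$:

$$x=h\tau,\qquad x=h+(1-2h)\tau,\qquad x=1-h\tau .$$

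On these pieces the constraint $x+hu\in[0,1]$ becomes $u\ge-\tau$, no constraint, and $u\le\tau$, respectively. None of these involves $h$.

Thus, on each of the $3^n$ cells, $M$ is a bounded function of $\tau\in[0,1]^n$ alone, the point $x$ is affine in $h$, and the Jacobian is a polynomial in $h$. It follows that $\int_S\phi M$ is smooth in $h$, with $j$th derivative at most $C\|\phi\|_j$. Taylor's formula at $h=0$ gives (2).

Finally, the retained set of $u$ always contains an orthant of $[-1,1]^n$. So $m_0\ge2^{-n}$ if $K$ is nonnegative and even in each coordinate. ∎

### B. Proof of Proposition 2

We shear a square so that the first-order effects of its two curved edges cancel in (3) but not in $J$.

*The example.* Take constant labels, $d_X=2$, $d_Y=5$ and $g(t)=1/t$, with the ratio clipped as in Section III-B. Both kernels are products of a smooth even probability density $k$ that is positive exactly on $(-1,1)$. Let $\omega(x)=x^\alpha/10$, where $\alpha\in(9/2,5)$ is chosen below, and put

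$$S=\{0\le x_1\le1,\ 0\le x_2-\omega(x_1)\le1\},\qquad T=[0,1]^5 .$$

On $S\times T$, let $f=1+\psi(x)\chi(y)$, where $\psi=x_2-\frac12-\int_0^1\omega$ and $\chi=y_1-\frac12$. Both marginals are uniform. Contracting the supports would only rescale $\mathcal L$ and would make all densities exceed one, so the derivative bound $\mathcal A.4$ of [1] can also be arranged.

Use bars for normalized kernel averages, with common bandwidth $h$. By symmetry $\int\bar\chi=0$, so

$$
J(h)=\int f\bar f=1+\int_S\psi\bar\psi\cdot\int_T\chi\bar\chi,\qquad \bar\psi=\psi+h\mu,\quad \mu=\mu_{(0,1)}. \tag{8}
$$

By the substitution in Proposition 1, $\int_T\chi\bar\chi$ is a polynomial for small $h$, with constant term $1/12$.

*The boundary layers.* Parametrize the lower and upper layers of $S$ by

$$x_2=\omega(x_1)+h\sigma,\qquad x_2=\omega(x_1)+1-h\sigma,\qquad 0\le\sigma\le2.$$

Call $u_1\in[-1,1]$ *admissible* if $x_1+hu_1\in[0,1]$. For such $u_1$, put

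$$\delta(u_1)=\frac{\omega(x_1+hu_1)-\omega(x_1)}h,\qquad\text{so that } |\delta|\le\tfrac12 .$$

For admissible $u_1$, the condition $x+hu\in S$ reads $u_2\ge\delta-\sigma$ in the lower layer and $-u_2\ge-\delta-\sigma$ in the upper layer. Between the layers there is no constraint on $u_2$. In particular, (i) holds.

The integrands below are smooth functionals $\Phi(\delta)$ of the function $\delta$. They depend also on $\sigma$ and on the admissible interval, and their derivatives are uniformly bounded for $\|\delta\|_\infty\le1/2$.

**Claim.** *If $\Phi(\delta)=O(\|\delta\|_\infty^2)$, then $\int_0^1\Phi(\delta)\,dx_1$ is a polynomial plus $O(h^7)$. The same holds for $\int_0^1\omega(x_1)\Phi(\delta)\,dx_1$ whenever $\Phi(0)=0$.*

To prove this, cut $[0,1]$ at $2h$ and $1-2h$, and parametrize each piece affinely by $\tau\in[0,1]$. The admissible interval then depends only on $\tau$. At fixed $\tau$, with $\rho=\max(x_1,h)$,

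$$|\partial_h^j\delta|+|\partial_h^j\omega(x_1)|\le C\rho^{\alpha-1-j}.$$

On the first piece this follows from homogeneity. On the other two it follows from $\delta=u_1\int_0^1\omega'(x_1+vhu_1)\,dv$. By the chain rule, the $j$th derivative of either integrand is $O(\rho^{2\alpha-2-j})$, which is bounded for $j\le7$. The Jacobians are affine in $h$, so the claim follows.

Write $\equiv$ for equality up to a polynomial and $O(h^8)$. Since $dx_2=h\,d\sigma$, terms covered by the claim contribute $\equiv0$ to an integral over the layers.

*Verification of (3).* Only $q=0$ matters, because the marginals are uniform. For a cube, the left side of (3) is a polynomial for small $h$, by the substitution in Proposition 1. This handles $T$.

For $S$, the integrands in the two layers have the form $\Phi(\delta)$ and $\Phi(-\delta)$, whereas the unit square gives $\Phi(0)$ in each. The claim applies to $\Phi(\delta)+\Phi(-\delta)-2\Phi(0)$. So the left side of (3) is $\equiv0$. It is also $O(h)$, and thus (3) holds with $s=7$.

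*The fractional term.* Put

$$\mathcal K(v)=\int_{-v}^\infty k,\qquad \mathcal M(v)=\int_{-v}^\infty u\,k(u)\,du,\qquad \lambda=\mathcal M/\mathcal K.$$

Let $\langle\cdot\rangle$ be the mean over admissible $u_1$ with weight $k$. In the lower layer,

$$
\mu=\frac{\langle\mathcal M(\sigma-\delta)\rangle}{\langle\mathcal K(\sigma-\delta)\rangle}=\lambda(\sigma)-\lambda'(\sigma)\langle\delta\rangle+O(\|\delta\|_\infty^2).
$$

In the upper layer, $\mu$ is the negative of this expression with $\delta$ replaced by $-\delta$. Between the layers, $\mu=0$.

At equal $(x_1,\sigma)$, the two values of $\psi$ have difference $2h\sigma-1$ and sum $2\omega(x_1)-2\int_0^1\omega$. Since $\lambda(2)=0$, the claim gives

$$
\int_S\psi\mu\;\equiv\;-2\lambda(0)\Big(\int_0^1\omega\Big)\cdot h\int_0^1\langle\delta\rangle\,dx_1,\qquad \lambda(0)>0 .
$$

Now $h\langle\delta\rangle=\bar\omega-\omega$, where the bar is the normalized average on $[0,1]$. By Fubini's theorem,

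$$
\int_0^1(\bar\omega-\omega)=h\int_0^2\big[\omega(h\tau)+\omega(1-h\tau)\big]V(\tau)\,d\tau,\qquad V(\tau)=\int_0^\infty\frac{k(\tau-v)}{\mathcal K(v)}\,dv-1 .
$$

The second summand contributes a smooth function of $h$. The first contributes $\frac1{10}h^{\alpha+1}\int_0^2\tau^\alpha V(\tau)\,d\tau$.

The function $V$ is bounded, and it is positive on $(1,2)$. Hence $\int_0^2\tau^\alpha V$ is analytic in $\alpha>0$ and positive for large $\alpha$. We can therefore choose $\alpha\in(9/2,5)$ at which it is nonzero. Then (8) gives

$$J(h)=P(h)+\gamma h^{\alpha+2}+O(h^7),\qquad \gamma\ne0,$$

where $P$ is a polynomial of degree at most $6$ with $P(0)=I$.

*The rate.* Take $|\mathcal L|=8$, with the exact weights of Section IV. A nontrivial combination of the eight powers $l,\dots,l^7,l^{\alpha+2}$ has at most seven positive zeros, by Descartes' rule of signs. The corresponding $8\times8$ matrix is thus invertible, which forces $\sum_l w_ll^{\alpha+2}\ne0$.

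With $h=N^{-1/14}$, the quantity $\sum_l w_lJ(lh)-I$ therefore has exact order $N^{-(\alpha+2)/14}$. By Theorem 3, it differs from $\hat G_w-I$ by $O(N^{-1/2})$ in $L^2$. The MSE thus has exact order $N^{-\theta}$ with $\theta=(\alpha+2)/7<1$. ∎
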